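# Pebble Motion on Graphs with Rotations: Parallel Swaps in Constant Time and Constant-Factor Optimal Planning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how quickly $p$ labeled pebbles (robots) can reach their goals on an $n$-vertex graph when they move synchronously and may neither share a vertex nor cross an edge head-on. When $p=n$, only rotations along disjoint cycles are possible. We prove that rotations are as strong as the forbidden swaps. On every 2-edge-connected graph of bounded degree and minimum degree at least three, the pebbles on the edges of any matching can be exchanged in $O(1)$ steps, even if the graph has no short cycles. We then show that on these graphs, for every $p\le n$, the optimal makespan of every instance is within a constant factor of its optimal congestion plus dilation, and we give a randomized polynomial time constant-factor approximation algorithm. Both results extend to all 2-edge-connected graphs of bounded degree other than cycles and cacti, with a factor proportional to the longest corridor of degree-two vertices. In particular, the worst-case makespan is $O(n)$ on connected bridgeless cubic graphs and $\Theta(\log n)$ on random cubic graphs.

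## I. Introduction

Suppose that the empty cell of the 15-puzzle is filled with a sixteenth block. No block can move alone, but the blocks on a closed loop of cells can still advance together. On an arbitrary graph, with any number of empty vertices, this is the problem of *pebble motion with rotations* (PMR). When disjoint moves may be made at the same time, it is the standard model of multi-robot path planning. The number of time steps in a plan is its *makespan*.

Feasibility is well understood. Wilson [18] and Kornhauser et al. [11] treated motion into empty vertices. Yu and Rus [22] added rotations, gave a linear time feasibility test, and proved that the group generated by the rotations of a full graph has diameter $O(n^2)$. They left optimality aside. Minimizing the makespan is NP-hard on rectangular grids even when the optimum is bounded [6], so a constant factor is the best approximation one can expect. Demaine et al. [4] achieved it on rectangular grids, and Yu [20] on grids of higher dimension. Fekete et al. [7] obtained bounds for simple polyominoes in terms of their shape.

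These algorithms use small cycles to simulate exchanges of adjacent pebbles, which gives access to routing via matchings [1]. McManamon and Yu [14] recently carried this approach beyond grids. They simulate a matching in $O(1)$ steps on 3-connected planar cubic graphs. For general bridgeless cubic graphs their makespan bound is $O(n^2)$. For random cubic graphs they prove $O(\log^9 n)$ at full occupancy and $O(\log^3 n)$ at fixed density below one, and leave open the gaps to the lower bound $\Omega(\log n)$. The obstacle is girth. A graph of girth $g$ has at most $n/g$ disjoint cycles, so a simulation that gives each exchange its own cycles needs $\Omega(g)$ steps for a large matching.

In this paper we remove that obstacle. Consider a 2-edge-connected graph of bounded degree that is not a cycle or a cactus, and let $\ell$ be the length of its longest corridor, with $\ell=1$ if there are no vertices of degree two. We prove the following.

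1. Any matching can be swapped in $O(\ell)$ steps, and this order is optimal on every such graph (Theorem 1).
2. For any number of pebbles, the optimal makespan is at most $O(\ell)$ times the congestion and dilation lower bound. A plan meeting this bound can be found in expected polynomial time (Theorem 12).

This gives a constant-factor approximation at every density on all 3-connected graphs of bounded degree, and on all grids with obstacles that meet the hypotheses with bounded $\ell$. It also closes both gaps of [14] for random cubic graphs. The constants are large, and we do not optimize them.

For the first result, all exchanges share the same long cycles. A fixed word in two rotations leaves a 3-cycle at every place where their cycles part, and commutators then select an arbitrary subset of these 3-cycles. Conjugating 3-cycles is classical [11], [18], and commutators serve as AND gates as in Barrington's theorem [2]. The selection uses spanning tree arguments of Jaeger [10] and of DeVos, Johnson and Seymour [5]. For the second result, we adapt the random delays of Leighton, Maggs and Rao [12] to a network that has no buffers.

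Section II defines the problem. Section III proves the simulation theorem. Section IV gives the planning algorithm, first for $p=n$ and then for $p<n$. Section V concludes.

## II. Pebble Motion Problems

Let $G=(V,E)$ be a connected simple graph with $n$ vertices and maximum degree $\Delta$. **Constants in $O(\cdot)$ may depend on $\Delta$.** A *configuration* of $p\le n$ pebbles is an injective map $S:\{1,\dots,p\}\to V$, with image $V(S)$. In a *step*, each pebble stays or moves to a neighbor, so that the result is a configuration and no two pebbles traverse an edge in opposite directions. A *plan* is a sequence of steps.

**Problem 1 (Time-Optimal PMR).** Given $I=(G,S,D)$, find a plan that takes $S$ to $D$ in the least possible number of steps, $\mathrm{OPT}(I)$.

A collection of walks has *load* at most $L$ if each has at most $L$ edges and together they traverse each edge at most $L$ times. Thus load is the larger of dilation and congestion. Let $\lambda(I)$ be the least load of walks joining $S(i)$ to $D(i)$ for all $i$. The trajectories of a plan show that $\lambda(I)\le \mathrm{OPT}(I)$.

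A *theta* consists of three internally disjoint paths with the same two ends. We call $G$ *admissible* if it is 2-edge-connected and contains a theta. The second condition excludes only cycles and cacti, so it holds whenever the minimum degree is at least three. A *junction* is a vertex of degree at least three. A *corridor* is a connected set of vertices of degree two. Let $\ell$ be one more than the largest size of a corridor, with $\ell=1$ if there is none.

We use three standard facts.

**(F1)** The arcs of a directed multigraph with all in- and out-degrees at most $m$ can be $m$-colored so that arcs of equal color have distinct heads and distinct tails. Moreover, at every node, one of the sets of incoming and outgoing colors contains the other. (Add loops until the larger degree at each node is $m$, apply König's edge coloring theorem, and delete the added loops.) If in-degree equals out-degree everywhere, each color class consists of disjoint directed cycles.

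**(F2)** For $k\le n$, the set $V$ can be partitioned into connected *cells* with between $k$ and $(\Delta+1)k$ vertices. (Repeatedly cut a minimal subtree with at least $k$ vertices from a rooted spanning tree, and add the remainder to the last cell.) The *cell graph* joins two cells when an edge of $G$ does.

**(F3)** A set of 3-cycles whose supports form a connected hypergraph on $U$ generates the alternating group $\mathrm{Alt}(U)$.

## III. Parallel Swaps and the Upper Bound on their Length

### A. Swaps as Products of Rotations

Throughout this section $p=n$. A permutation $\sigma$ of $V$ sends the pebble at $v$ to $\sigma(v)$, and products are read from right to left. A *cycle family* is a subgraph consisting of vertex-disjoint cycles. Orienting its cycles gives a permutation called a *rotation*, and the steps are exactly the rotations. The *length* of $\sigma$ is the least number of rotations with product $\sigma$. For a matching $M$, let $s_M$ be the product of the transpositions of its edges.

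Call a set of permutations *parallel* if the support of each member has diameter $O(1)$ in $G$, and every product of members with disjoint supports has length $O(1)$. The following operations preserve this property:

- taking inverses, or a union of $O(1)$ parallel sets;
- conjugating the whole set by one permutation of length $O(1)$;
- adjoining all products of $O(1)$ members that are supported in a common ball of radius $O(1)$.

For the last rule, take nontrivial such products with disjoint supports. Each of their balls meets $O(1)$ others, so the products split into $O(1)$ classes with disjoint balls. Within a class, perform all first factors together, then all second factors, and so on. We apply these rules only $O(1)$ times.

A *triple centered at $v$* is a 3-cycle on $v$ and two of its neighbors.

**Theorem 1 (Parallel Swaps).** *If $G$ is admissible, then $s_M$ has length $O(\ell)$ for every matching $M$, and the rotations can be found in polynomial time. For some $M$ the length is $\Omega(\ell)$.*

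*Proof.* We claim that the triples centered at junctions form a parallel set. This is proved in the lemmas that follow. We deduce the theorem from it in three stages.

*1. A product of disjoint triples has length $O(\ell)$.* By Lemma 2 below, the cycles of $O(1)$ rotations cover $E$. Assign each triple whose center $v$ has degree two to such a rotation $\rho$ that moves $v$. Choose $k<\ell$ such that $\rho^k(v)$ is a junction. Conjugation by $\rho^k$ turns the triple into one centered at that junction. The triples assigned to $\rho$ therefore have product $\prod_{k<\ell}\rho^{-k}g_k\rho^k$, where each $g_k$ has length $O(1)$ by the claim. Adjacent powers of $\rho$ cancel down to single rotations, leaving length $O(\ell)$.

*2. An even layer has length $O(\ell)$.* Here an *even layer* is a product of even permutations of disjoint connected sets of size $O(1)$. By (F3), each of these permutations is a product of $O(1)$ triples inside its set, so stage 1 applies $O(1)$ times.

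*3. Parity can be repaired.* Take cells from (F2) with $k=2$. For each cell $X$, fix the transposition $\tau_X$ of an edge inside it. For a set $Y$ of cells put $\tau_Y=\prod_{X\in Y}\tau_X$. After splitting $M$ into $O(1)$ parts, we may assume that no two of its edges touch the same cell. Let $Y$ contain one cell touched by each edge. Then $s_M\tau_Y$ is an even layer, so it remains to produce $\tau_Y$.

If $|Y|$ is even, it is the set of odd-degree nodes of a forest in the cell graph. Then $\tau_Y$ is the product of $\tau_X\tau_{X'}$ over the edges $XX'$ of the forest. An edge coloring splits this product into $O(1)$ even layers.

If $|Y|$ is odd, we also need a single $\tau_X$. Take a theta with ends $x,y$ and paths $P_1,P_2,P_3$, where $P_1$ has an inner vertex. Let $\rho_{ij}$ rotate from $x$ to $y$ along $P_i$ and back along $P_j$. As observed in [22], the product $\rho_{31}\rho_{23}\rho_{12}$ transposes the last edge of $P_1$. This differs by an even layer from $\tau_X$, for a cell $X$ touching that edge.

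All constructions here and in the lemmas take polynomial time. For the lower bound, two adjacent pebbles in the middle of a largest corridor keep their order until one of them leaves it. $\square$

Some hypotheses of this kind are needed. No pebble can cross a bridge, and a cactus of odd cycles admits only even permutations. The constant must also depend on $\Delta$. Join all ends of $m$ disjoint edges to three further vertices. This graph is 3-connected, but a rotation passes through at most six of the $2m$ ends, so swapping all $m$ edges takes at least $m/3$ steps.

### B. Three-Cycles from Long Cycles

In a multigraph, loops and pairs of parallel edges count as cycles.

**Lemma 2 (Cover).** *The edges of a bridgeless multigraph of degree $O(1)$ can be covered by $O(1)$ cycle families.*

*Proof.* By Jaeger's theorem [10], a bridgeless multigraph is the union of three subgraphs with all degrees even. Give each an Eulerian orientation and apply (F1). $\square$

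We often apply this lemma after contracting. Let $H\subseteq G$ be bridgeless, and let some disjoint paths or cycles of $H$ of size $O(1)$ be given. Contract these pieces and cover the result by Lemma 2. Each family lifts to a cycle family of $H$: where a cycle passes a piece, join its two points of attachment inside the piece, by the shorter way if there is a choice. The lifted families cover all uncontracted edges. Each of them meets each piece in one path, possibly a single vertex, or not at all. We call this *covering $H$ around the pieces*.

Let $r$ be a large absolute constant, to be fixed in Lemma 4. A cycle is *long* if it has at least $4r$ edges, and *short* otherwise. For cycle families $A$ and $Z$, an *excursion of $A$ from $Z$* is a nontrivial path in $A$ whose ends, possibly equal, lie on $Z$, and which has no edge or inner vertex in $Z$. Write $A\gg Z$ if every such excursion has at least $r$ edges. This relation survives the deletion of cycles from $A$. It also survives their deletion from $Z$, since an excursion from the smaller family begins with one from $Z$.

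**Lemma 3 (Separation).** *Let $H\subseteq G$ be bridgeless and let $A\subseteq H$ be a family of long cycles. Then $E(H)\setminus E(A)$ is covered by $O(1)$ cycle families $Z\subseteq H$ with $A\gg Z$.*

*Proof.* Divide the vertices of $A$ into subpaths with between $4r$ and $8r$ vertices, and cover $H$ around them. Let $F$ be one of the resulting families. Each subpath has at most two vertices of degree greater than two in $A\cup F$. It therefore contains $r$ consecutive vertices of degree two in $A\cup F$. Choose one such run in each subpath and call it a *gap*.

Deleting the gaps from $A$ leaves disjoint paths of size $O(1)$. Cover the bridgeless graph $A\cup F$ around these paths, and let $Z$ be a resulting family. An excursion of $A$ from $Z$ cannot lie within one of the paths, because $Z$ meets that path in a connected subgraph. So it contains a gap vertex. A gap vertex on $Z$ has both of its edges in $Z$ and cannot be an end of an excursion. Hence the excursion contains a whole gap, and $A\gg Z$.

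As $F$ varies, the families $Z$ cover $E(H)\setminus E(A)$. $\square$

**Lemma 4 (Universal Word).** *There is a fixed group word $W$ in two letters with the following property, provided that $r$ is large enough. Let $a,z$ be rotations along families $A,Z$ with $A\gg Z$ and $Z\gg A$. Number the vertices of each excursion of $A$ from $Z$ by $0,1,2,\dots$ in the direction of $a$. Then $W(a,z)$ acts as $(1,3,2)$ on every such excursion and fixes all other vertices.*

*Proof.* A *contact* is a component of $A\cap Z$ that is a path. We first consider a single contact whose four continuations are infinite rays. Identify $A$ with $\mathbb Z$, so that $a(i)=i+1$ and the contact is $\{-j,\dots,0\}$. Let $z$ approach it through $\dots,u_3,u_2,u_1$.

The contact is a *point* if $j=0$. If $j\ge1$, it is *forward* when $z$ enters at $-j$ and *backward* when $z$ enters at $0$. Since $aza^{-1}$ is $z$ with its vertices relabeled by $a$, the commutator $c=z^{-1}aza^{-1}$ is

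$$
c=\begin{cases}(u_1,1,0)&\text{at a point,}\\ (u_1,-j)(0,1)&\text{at a forward contact,}\\ (u_1,1)(-j,1-j)&\text{at a backward contact.}\end{cases}\tag{1}
$$

Put $t_i=(i,i+2,i+1)$ and $\Phi(g)=aga^{-1}g$. For vertices $u,u'$ off $A$,

$$
\Phi\big((u,i+1,i)\big)=\Phi\big((u,u')(i,i+1)\big)=t_i.\tag{2}
$$

For each of the three kinds of contact, we find a word that equals $t_1$ at that kind and is trivial at the other two.

For points take $\Phi(ac^4a^{-1})$. This works because $c^4=c$ at a point and $c^4=1$ otherwise.

For backward contacts put
$$d=z^{-2}aca^{-1}z^2,\qquad e=\Phi(d),\qquad f=ze^{-1}z^{-1}e.$$
At a point $d=(u_3,2,1)$, and at a forward contact $d=(u_3,u_1)(1,2)$. In both cases $e=t_1$. This commutes with $z$, so $f=1$.

At a backward contact, $d=(u_3,2)(x,y)$ for some $x,y\in\{u_1,u_2\}\cup\{i:i\le1\}$. Thus $e$ sends $3$ to $u_3$ and fixes $4$, $5$ and $u_4$. It follows that $f$ sends $3$ to $u_3$ and fixes $4$ and $5$. Let $\bar e$ be the word $e$ with $z$ replaced by $z^{-1}$, and let $t=a^2\bar e a^{-2}$. At a backward contact $\bar e=t_1$, so $t=t_3$ and
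$$ft^{-1}f^{-1}t=(u_3,4,5)(3,5,4)=(u_3,4,3).$$
By (2), the word $a^{-2}\Phi(ft^{-1}f^{-1}t)a^2$ equals $t_1$ at a backward contact. At the other kinds it is trivial, because $f=1$. Replacing $z$ by $z^{-1}$ gives the word for forward contacts.

Let $W$ be the product of the three words, and let $r$ be twice its number of letters plus 12. In $G$, consider a pebble on a cycle that has a contact, and take the contact nearest to it along that cycle. During $W$ the pebble never reaches the far end of an excursion, so it moves exactly as in the infinite model. A cycle with no contact is either disjoint from the other family or belongs to both. There $a$ and $z$ commute, so $W$ is trivial. Finally, exactly one excursion of $A$ starts at each contact, and every excursion starts at a contact. $\square$

### C. Selecting Individual Three-Cycles

Lemma 4 produces many 3-cycles at once. We now show how to keep an arbitrary subset of them.

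Two edges of a bridgeless multigraph are *in series* if they lie on the same cycles. For distinct edges this is equivalent to forming a cut. The equivalence classes are the *series classes*. The next lemma is a variant of the theorem of [5] that the edges of a 3-edge-connected graph split into nine sets with 2-edge-connected complements.

**Lemma 5 (Series Classes).** *In a bridgeless multigraph $Q$, every union of series classes is a Boolean combination of the edge sets of twelve bridgeless subgraphs.*

*Proof.* We use the same formula in every component, so assume that $Q$ is connected. Contract all but one edge of each class. The contracted edges form a forest, since every cycle is a union of classes. The result has no cut of size one or two. With its edges doubled it is 6-edge-connected, and so has three edge-disjoint spanning trees [16]. Undoing the contraction gives three spanning trees of $Q$ such that every class has an edge outside one of them.

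Fix one of these trees and root it. The fundamental cycles form a basis of the cycle space. Hence the class of a non-tree edge consists of the edges that lie on its fundamental cycle and on no other.

We 3-color the fundamental cycles so that every edge lying on two or more of them sees at least two colors. Process their tree paths in order of the depth of the top node, shallowest first. A path $P$ has at most two descending halves. An earlier path that contains an edge of one half contains all edges above it in that half. So the edges of the half that lie on exactly one earlier path all lie on the same earlier path. Give $P$ a color different from those of these at most two paths. Then the first two paths through any tree edge have different colors.

Let $Q_i$ be the union of the fundamental cycles of color $i$. The edges on exactly one fundamental cycle are those in exactly one of $Q_1,Q_2,Q_3$. Intersect this set with the union of the fundamental cycles of the non-tree edges in the desired classes. The result is the union of those desired classes that contain a non-tree edge. Now take the union over the three trees. $\square$

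Suppose that $A\gg Z$. A *port* is one of the two ends of an excursion of $A$ from $Z$; different ports may lie at the same vertex. The *register* of a port consists of the five inner vertices of the excursion nearest to it, numbered $1,\dots,5$ from the port. The registers are disjoint. For $g\in\mathrm{Alt}(5)$ and a set $X$ of ports, let $g^X$ apply $g$ to the registers of $X$ and fix everything else.

**Lemma 6 (Addressing).** *If $A\gg Z$ and the cycles of $Z$ are long, then $g^X$ has length $O(1)$ for every $g\in\mathrm{Alt}(5)$ and every set $X$ of ports.*

*Proof.* Call $X$ *addressable* if every $g^X$ has length $O(1)$. We have
$$[g^X,h^Y]=[g,h]^{X\cap Y},\qquad g^{X\setminus Y}=g^X(g^{-1})^{X\cap Y},\qquad g^{X\cup Y}=g^{X\setminus Y}g^Y.$$
Commutators generate $\mathrm{Alt}(5)$, so $O(1)$ intersections, differences and unions preserve addressability.

Let $Q$ be the multigraph whose nodes are the cycles of $Z$ and whose edges are the excursions of $A$ from $Z$. An orientation of $A$ gives $Q$ an Eulerian orientation, so $Q$ is bridgeless. The ports are its half-edges.

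Let $Q'$ be a bridgeless subgraph of $Q$. The union $H$ of $Z$ and the excursions in $Q'$ is bridgeless. Apply Lemma 3 to $H$, with $Z$ as the given family. This covers the excursions in $Q'$ by $O(1)$ families $B\subseteq H$ with $Z\gg B$. Also $B\gg Z$, because the excursions of $B$ from $Z$ are edges of $Q'$.

Orient $B$, let $b$ be its rotation, and let $Z'$ consist of any cycles of $Z$. Lemma 4 applies to $B$ and $Z'$. It produces $t_1$ at exactly the ports through which $b$ leaves $Z'$. Conjugating by $b$ and $b^2$ produces $t_2$ and $t_3$ at the same ports, and these three elements generate $\mathrm{Alt}(5)$. So this set of ports is addressable.

Taking unions over the families $B$ and over both orientations, we can address the ports of any $Q'$ at any set of nodes. With Lemma 5, this makes the following sets addressable:

(a) all ports at a given set of nodes;

(b) all ports of a given union of series classes.

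Take an ear decomposition of each component of $Q$, starting from a root node, and direct each ear. Each ear lies on a cycle formed from itself and earlier ears. Hence edges of different ears are not in series, and each ear is a union of series classes. Call a port a *tail* if it is the tail of its edge in the direction of the ear, and a *head* otherwise.

The set of tails is addressable. To see this, list the oriented families $B$ obtained for $Q'=Q$, and orient each edge of $Q$ as in the first family containing it. The outgoing ports of this orientation form an addressable set. Each $B$ induces a circulation on $Q$, and two edges in series form a cut. So on each series class, this orientation either agrees with the ear throughout or disagrees throughout. A symmetric difference with a set of type (b) now gives the tails.

Call a port *inner* if its node is an inner node of the ear containing its edge, and *outer* otherwise. Give each root one of three colors. Then color the ears in order, giving each ear and its inner nodes a color different from those of its end nodes. A port is inner exactly when its node and its edge have the same color. By (a) and (b), the inner ports form an addressable set.

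The ports thus fall into four addressable kinds: inner or outer, and tail or head. Each node has at most one inner tail and one inner head. Each ear has exactly one outer tail and one outer head. Every subset of an inner kind is therefore its intersection with a set of type (a), and every subset of an outer kind is its intersection with a set of type (b). An arbitrary $X$ is the union of four such subsets. $\square$

**Lemma 7 (Junctions).** *If $G$ is 2-edge-connected, the triples centered at junctions form a parallel set.*

*Proof.* We construct one parallel set with the following property. For every edge $vw$ at a junction $v$, it contains $\mathrm{Alt}(U)$ for some set $U\supseteq\{v,w\}$ with $|U|\ge3$ and diameter $O(1)$. Two such sets at $v$ intersect, so (F3) and the closure rules then give the lemma.

*Case 1: $v$ lies on no short cycle.* Cover $G$ by Lemma 2 and discard the short cycles. For each resulting family $A$, apply Lemma 3 with $H=G$, and discard the short cycles from the families $Z$. This gives $O(1)$ pairs $(A,Z)$ to which Lemma 6 applies. Their register permutations form a parallel set.

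Choose $A$ containing $vw$, and then $Z$ containing an edge at $v$ outside $A$. One of the two edges of $A$ at $v$ is not in $Z$, so there is a port at $v$. Conjugate the 3-cycle on positions $1,2,3$ of its register by $a^2$ or $a^{-2}$, where $a$ rotates $A$. This gives a 3-cycle on $v$ and its two neighbors in $A$, as required.

*Case 2: $v$ lies on a short cycle.* For each such junction choose a shortest cycle through it. These cycles are chordless, and each meets $O(1)$ others, so they split into $O(1)$ cycle families. Cover $G$ around each family in turn.

Let $K$ be the cycle chosen for $v$, and let $vw$ be an edge outside $K$. Some covering family $A$ has a cycle $C$ through $vw$, and meets $K$ only in a subpath of $C$ that misses a vertex of $K$. We find a suitable $U\supseteq V(K)\cup\{w\}$. This $U$ also serves the two edges of $K$ at $v$.

The rotations of single cycles of length at most $24r$ form a parallel set. Suppose that $C$ has at most $20r$ vertices. Then $K\cup C$ is a theta or two cycles with one common vertex, and the rotations of such a graph generate at least the alternating group on its vertices [22]. Take $U=V(K\cup C)$.

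Otherwise, let $a$ rotate $A$, and let $z$ rotate $K$ alone, in the same direction on the common path. Number $C$ near this path $\{-j,\dots,0\}$ as in Lemma 4, so that $j\le2r$. Put $u=z^{-1}(-j)$. The commutator $c=z^{-1}(aza^{-1})$ is given by the first or second line of (1), with $u_1=u$.

If $j=0$, then $c$ is a 3-cycle on $\{u,0,1\}$. If $j\ge1$, then for $k=j+2$ and $k=j+3$ the supports of $c$ and $a^kca^{-k}$ meet only in $u$. The square of their product is a 3-cycle on $\{u,-j,k-j\}$. These two 3-cycles generate one on $\{u,2,3\}$.

In either case, conjugation by powers of $a$ gives 3-cycles on $\{u,i,i+1\}$ for all $|i|\le j+1$. Conjugating the one on $\{u,1,2\}$ by powers of $z$ gives 3-cycles on $\{x,1,2\}$ for all $x\in V(K)$. Since $w\in\{-j-1,1\}$, fact (F3) supplies $U$.

We have used only $O(1)$ global rotations $a$, bounded powers of them, and bounded products near $v$. So all these permutations, over all $v$ and $w$, lie in one parallel set. $\square$

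This completes the proof of Theorem 1.

## IV. Constant-Factor Optimal Planning for PMR

We now turn walks of load $L$ into a plan with $O(\ell L)$ steps. Packet routing achieves $O(L)$ steps using buffers [12]. Here a traveling pebble displaces the pebbles in its way, and they must be put back.

### A. Planning when $p=n$

A *free step* is a permutation that maps each vertex to itself or to a neighbor. It is the product of a rotation and some $s_M$, so it has length $O(\ell)$ on an admissible graph. It therefore suffices to use $O(L)$ free steps.

We begin with short journeys. Related flow decompositions appear for grids in [4], [20] and for permutation cellular automata in [8].

**Lemma 8 (Bounded Displacement).** *For fixed $s$, a permutation $\sigma$ of a connected graph that moves each vertex a distance at most $s$ is a product of $O(1)$ free steps. The constant depends on $s$ and $\Delta$.*

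*Proof.* It suffices to treat $s=2$. For larger $s$, use induction on the square of $G$, which has bounded degree and in which the displacement is at most $\lceil s/2\rceil$. Each free step of the square has displacement at most two in $G$.

Call a permutation *local* if its cycles have diameter $O(1)$. Each cycle can be produced by $O(1)$ edge swaps in a ball around it. Coloring the balls shows that a local permutation takes $O(1)$ free steps. Fix cells from (F2) with $k=2$.

First suppose that every pebble is bound for its own cell or an adjacent one. Draw an arc for each pebble that changes cells, and use (F1) to split the arcs into $O(1)$ classes of disjoint directed cycles. For one class, represent each arc by an edge of $G$, using the same edge for both arcs of a 2-cycle. Joining these edges inside the cells gives disjoint cycles and single edges. A local permutation puts each pebble of the class at the tail of its edge. One free step then takes these pebbles, and no others, to new cells. After all classes, a local permutation finishes the job.

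In general, choose for each $v$ a cell $m(v)$ that is equal or adjacent to each of the cells of $v$ and $\sigma(v)$. Take a second copy $X'$ of every cell $X$. Give $v$ a *first arc* from its cell to $m(v)'$, and a *second arc* from $m(v)'$ to the cell of $\sigma(v)$. Color this balanced digraph by (F1). On its monochromatic cycle, the first arc of $v$ is followed by the second arc of some vertex $\kappa(v)$, and then by the first arc of some vertex $\pi(v)$.

The permutation $\kappa$ preserves $m$, and $\sigma\kappa\pi^{-1}$ preserves cells. Both are therefore local, and it suffices to produce $\pi$, one color at a time. The part $\pi_i$ of one color moves at most one vertex per cell, and the moved vertices $v$ have distinct cells $m(v)$. Choose $v^*\in m(v)$ fixed by $\pi_i$, and let $\beta$ be the product of the disjoint transpositions $(v,v^*)$. Then $\beta$ is local. The permutation $\pi_i\beta$ sends $v$ to $v^*$ and $v^*$ to $\pi(v)$, so the first case applies to it. $\square$

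Next we spread the traffic almost exactly evenly over time. Let $q$ be a sufficiently large integer, and put $s=q^8$ and $k=\lceil(\ln q)^2\rceil$. An *$m$-window* is an interval $[im,(i+1)m)$ with $i$ an integer. A *crossing* is a traversal of an arc by a path.

**Lemma 9 (Even Timetable).** *Let $L\ge s^8$. In a graph of degree at most $\sqrt q$, take directed simple paths of length at most $L$, with $c_e\le L$ of them using each arc $e$. In expected polynomial time one can find a multiple $T$ of $s$ with $qL\le T\le2qL$, and a time in $[0,T+3L)$ for every crossing, such that:*

1. *along each path, consecutive times increase by at least 1 and at most 3;*
2. *with times read modulo $T$, the number of crossings of each arc $e$ in each $s$-window is within $4s/q^2$ of $sc_e/T$;*
3. *at the start of each $s$-window, each node holds at most $k$ paths that have begun and not finished.*

*Proof.* Put $s_j=s^{2^j}$, and let $J\ge1$ be the largest index with $s_J^4\le L$. Then $L<s_J^8$. Let $T$ be the least multiple of $s_J$ that is at least $qL$, and put
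$$\eta_j=\sum_{i=j}^J2s_i^{-1/4}\le4/q^2.$$
For $j=J,J-1,\dots,0$ we arrange the following, with times read modulo $T$:
$$\text{each arc } e \text{ has } s_j(c_e/T\pm\eta_j)\text{ crossings in each } s_j\text{-window.}\tag{3}$$

At stage $j$ write $m=s_j$. Different paths will make independent random choices. Each count in (3) will thus be a sum of independent indicators, with mean at most $m$. Declare it *bad* if it differs from its mean by more than $m^{3/4}$. By Chernoff's bound this has probability at most $2\exp(-\sqrt m/3)$. We check below that each bad event shares variables with at most $m^C$ others, for an absolute constant $C$. For large $q$ the Lovász local lemma then avoids all bad events. The algorithm of Moser and Tardos [15] finds the choices, drawing digits of the real variables only as the comparisons require.

*Stage $J$.* Give each path a uniform start time in $[0,T)$, and space its crossings two units apart. The means are exactly $mc_e/T$. An event involves at most $L$ paths, and a path affects at most $LT$ events. Since $L<m^8$, the dependency is polynomial in $m$.

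*Stage $j<J$.* Put $w=m^4$. Along each path, number the crossings from zero. Assign an independent uniform point of the circle $\mathbb R/2w\mathbb Z$ to each multiple of $m^5$, including one beyond the end of the path. Assign points to the other crossings by interpolating along the shorter arc. Delay each crossing by the distance of its point from $0$.

By rotational symmetry every interpolated point is uniform on the circle, so every delay is uniform on $[0,w]$. Consecutive delays differ by at most $w/m^5=1/m$.

Let $N_e(t)$ count the old times of $e$ in $(t-w,t]$, modulo $T$. The new expected count in an interval $I$ is $\int_I N_e(t)/w\,dt$. An interval of length $w$ contains at least $m^2-1$, and meets at most $m^2+1$, of the old $m^2$-windows. So (3) for $j+1$ gives
$$|N_e(t)/w-c_e/T|\le\eta_{j+1}+m^{-2}.\tag{4}$$
Avoiding the bad events now yields (3) for $j$. An event involves only the $O(w)$ crossings of its arc whose old times are within $w$ of its window. Each crossing depends on two variables. A variable affects at most $2m^5$ crossings, each relevant to $O(w)$ events. The dependency is again polynomial in $m$.

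At stage $0$ add a bad event for every node and every multiple $t$ of $s$: more than $k$ paths enter the node during $[t-3,t)$, modulo $T$. By (4) the mean of this count is at most $3\sqrt q\cdot2/q\le1$. The probability is therefore at most $1/k!$, which decays faster than any power of $s$. The dependency remains polynomial in $s$.

In the end, consecutive times differ by $2\pm\sum_j1/s_j$, which proves property 1. The delays added after stage $J$ total at most $2\sqrt L$, so all times are below $T+3L$. Property 2 is (3) for $j=0$. A path in transit at time $t$ made its last crossing in $[t-3,t)$, which proves property 3. $\square$

**Proposition 10 (Full Graph).** *Let $G$ be admissible and let $\sigma$ be a permutation of $V$. Given walks of load at most $L$ from each $v$ to $\sigma(v)$, a plan for $\sigma$ with $O(\ell L)$ steps can be found in expected polynomial time.*

*Proof.* We use $O(L)$ free steps. Put $h=\Delta(\Delta+1)(k+3)$. Choose $q$, depending only on $\Delta$, so large that Lemma 9 applies and $q\ge62h^4$. This is possible because $k=\lceil(\ln q)^2\rceil$. If $L<s^8$ or $n<k+3$, use Lemma 8. Otherwise take cells of size at least $k+3$ from (F2). Each has at most $h$ vertices and at most $h$ edges leaving it.

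*Splitting.* Give each $v$ an arc from its cell to the cell of $\sigma(v)$, and color these arcs with $h$ colors by (F1). Let $\sigma_i$ send each vertex whose arc has color $i$ to the owner of the next arc on its monochromatic cycle. Then $\sigma_1\cdots\sigma_h$ differs from $\sigma$ by a permutation within cells, which Lemma 8 handles.

Fix $i$. Call the pebbles at the vertices of color $i$ *active*, and the others *passive*. Each cell is the origin of at most one active pebble, and the destination of equally many. Project the walks of the active pebbles to the cell graph and shorten them to simple paths. Their arc counts $c_e$ form a circulation. Apply Lemma 9 with $L_1=hL$ in place of $L$.

*One window.* We follow the timetable one $s$-window at a time. Passive pebbles must move so as to cancel the change in the number of active pebbles in each cell. The reverse of the active flow would do this. So would that flow plus any circulation, and we use this freedom to make the passive flow small.

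If the window lies in $[3L_1,T)$, its actual counts equal its counts modulo $T$. We add the circulation $sc_e/T$ to the reversed active flow. By property 2, the net flow on each edge then has absolute value at most $\gamma=8s/q^2$.

There are at most $7L_1/s$ other windows. In each of them we use the reversed active flow itself, whose absolute value is at most $\gamma=2s/q$. In both cases $\gamma$ is an integer. By flow integrality there is an integer flow with the same net inflows and the same bound $\gamma$.

View this flow as a directed multigraph, and color it with $h\gamma$ colors by (F1). Take the colors in turn, reassigning one passive pebble along each arc. By the containment in (F1), the number of passive pebbles assigned to a cell changes monotonically. Its initial and final values are positive, since property 3 allows at most $k+2$ active pebbles in a cell between windows. So a passive pebble is always available to be sent.

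Every cell has now been assigned as many pebbles as it has vertices. Place them arbitrarily, except that after the last window the active pebbles go to their exact targets. The resulting permutation has displacement $O(1)$, because $s$ and $h$ are constants. By Lemma 8 it takes $O(1)$ free steps. All windows together take $O(L)$ free steps.

*Returning the passive pebbles.* The sum $\Gamma$ of the bounds $\gamma$ satisfies
$$\Gamma\le\frac{2qL_1}{s}\cdot\frac{8s}{q^2}+\frac{7L_1}{s}\cdot\frac{2s}{q}=\frac{30hL}{q}.$$
The reassignments give each passive pebble a walk of length at most $h\Gamma$ in the cell graph. Together these walks use each edge of that graph at most $\Gamma$ times. Lift them to $G$, using simple paths inside the cells, and reverse them. This joins each passive pebble to its original vertex, with load at most
$$h(h\Gamma+1)\le\frac{31h^3L}{q}\le\frac{L}{2h}.$$
We solve this instance recursively, with the active pebbles required to end where they now are. That completes $\sigma_i$.

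The number $F(L)$ of free steps therefore satisfies
$$F(L)\le O(L)+hF\!\left(\frac{L}{2h}\right),$$
so $F(L)=O(L)$. The recursion makes $O(L)$ calls. Theorem 1 converts the free steps into rotations. $\square$

### B. Planning when $p<n$

We cannot simply fill the empty vertices with dummy pebbles. A single step can carry an empty vertex along an arbitrarily long path, which a dummy cannot follow. Instead, as in [22], we first make the occupied sets agree. We use the network flow formulation of Yu and LaValle [21].

**Lemma 11 (Occupied Sets).** *If $(G,S,D)$ has walks of load at most $L$, then a plan with $O(L)$ steps from $S$ to some $S'$ with $V(S')=V(D)$ can be found in polynomial time.*

*Proof.* Assume that $L$ is a positive integer. Consider distributions of mass with at most one unit on each vertex. In a *fractional step*, every vertex may send some of its mass to its neighbors.

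A sequence of fractional steps from the indicator of $V(S)$ to that of $V(D)$ is a flow of value $p$ in the time-expanded network with unit vertex capacities. A maximum flow computation then gives an integral flow. Replacing each head-on exchange by two waits leaves the occupied sets unchanged and gives the desired plan. Fractional steps are reversible. By symmetry, it is enough to reach the average of the two indicators from the indicator of $U=V(S)$ in $O(L)$ fractional steps.

Shorten the walks to simple paths. Each vertex lies on at most $N=\Delta L+1$ of them. Let each path emit one parcel of mass $1/(2N)$ in each of the first $N$ steps. In every step, each emitted parcel that has not arrived advances to the next vertex of its path outside $U$, or to the end of the path if there is none. We realize this advance by sending mass $1/(2N)$ over all edges of the intervening stretch at once.

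Each path uses each of its edges at most once per step, so no vertex sends more than $1/2$. A vertex of $U$ emits at most $1/2$ in total, and the mass delivered to it never exceeds the mass it has emitted. Its mass thus stays in $[1/2,1]$. A vertex outside $U$ sends only parcels that it holds. It holds at most $1/2$ in delivered mass and at most $N$ parcels in transit, so its mass is at most one. All steps are therefore valid. After $N+L$ of them, each path has carried half a unit. $\square$

We can now state the main result of this section.

**Theorem 12 (Near-Optimal Plans).** *Let $I=(G,S,D)$ be an instance with any number $p\le n$ of pebbles on an admissible graph. Then*
$$\lambda(I)\le\mathrm{OPT}(I)\le O(\ell)\cdot\lambda(I),$$
*and a plan meeting the upper bound can be found in expected polynomial time. In particular, time-optimal PMR has a constant-factor approximation algorithm on admissible graphs with $\Delta$ and $\ell$ bounded.*

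*Proof.* Given any pairs of vertices, the algorithm of Srinivasan and Teo [17] finds in polynomial time connecting paths whose congestion plus dilation is within a constant factor of the minimum. This gives walks of load $L=O(\lambda(I))$.

Use Lemma 11 to reach $S'$. Retracing that plan and then following the original walks joins $S'$ to $D$ with load $O(L)$. Since $V(S')=V(D)$, we may put a dummy pebble on each empty vertex and make that vertex its goal. Apply Proposition 10 and erase the dummies. Erasing pebbles keeps every step legal. $\square$

The comparison with $\lambda$ is tight on every admissible graph. A single exchange in a largest corridor of the full graph has load at most two and makespan $\Omega(\ell)$.

**Corollary 13 (Worst-Case Makespan).** *Let $G$ be admissible, and suppose that at least $\alpha|U|$ edges leave every set $U$ of at most $n/2$ vertices. Then every instance on $G$ has makespan*
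$$O\big(\ell\cdot\min\{n,\ \alpha^{-1}\log n\}\big).$$
*In particular, the makespan is $O(n)$ on connected bridgeless cubic graphs. For fixed $d\ge3$, with high probability a random $d$-regular graph has worst-case makespan $\Theta(\log n)$ for every $1\le p\le n$.*

*Proof.* Simple paths give $\lambda(I)\le n$. Leighton and Rao [13] showed that every permutation of a bounded-degree graph with edge expansion $\alpha$ can be routed with congestion and dilation $O(\alpha^{-1}\log n)$. Apply Theorem 12.

A random $d$-regular graph is with high probability $d$-connected [19], with $\alpha$ bounded away from zero [3]. Its diameter is $\Omega(\log n)$, which gives the lower bound. $\square$

With $p=n$, the corollary sharpens the $O(n^2)$ group diameter of [22] to $O(\ell n)$ on admissible graphs of bounded degree. The known quadratic example, a cycle with one short chord [9], [14], has $\ell=\Theta(n)$.

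## V. Conclusion

On 2-edge-connected graphs of bounded degree with no long corridors, cacti excepted, forbidding head-on exchanges costs only a constant factor in time. This holds at full occupancy and needs neither planarity nor short cycles. On these graphs, congestion and dilation determine the optimal makespan of every instance up to a constant factor, and a plan of that quality can be computed efficiently.

Our results do not cover bridges or unbounded degree. The factor $\ell$ is necessary for simulating swaps and for the comparison with congestion and dilation, but we have not shown that it is necessary in the approximation ratio. Reducing the constants to a practical size also remains open.
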